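# The Alexandroff Problem for Topological Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a subgroup $G$ of the torus $\mathbf T^\omega$ with $\dim G=\infty$ and $\dim_{\mathbf Z}G^\omega\le 3$. There are similar subgroups of Hilbert space, and a similar metrizable topological field. On the other hand, we prove that $\dim=\dim_{\mathbf Z}$ for all $\sigma$-compact metrizable groups. This answers a question of Dranishnikov.

**Table of contents**

§1 Introduction

§2 Extension of maps

§3 A space whose points name one another

§4 Dimension of powers

§5 Groups and fields

§6 Compacta in groups

§7 Open problems

## §1 Introduction

The covering dimension $\dim$ and the cohomological dimension $\dim_{\mathbf Z}$ agree on finite-dimensional spaces. Alexandroff asked whether they agree on all compacta. Dranishnikov found a counterexample [Dr1], and Dydak and Walsh found an infinite-dimensional compactum with $\dim_{\mathbf Z}=2$ [D-W].

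One could hope that a group structure excludes such examples. It does so for locally compact groups, because these are approximated by Lie groups. In [Dr2] this hope was formulated on two scales. On the large scale it concerns groups with a finite classifying space, and it would have implied the Novikov conjecture for them. That version is false, since such a group can have infinite asymptotic dimension [Sa]. On the small scale, Problem 11 of [Dr2] asks whether $\dim_{\mathbf Z}G=\dim G$ for noncompact topological groups. We show that this version is false as well.

**Theorem A.** *There is a subgroup $G\subset\mathbf T^\omega$ with*
$$\dim G=\infty,\qquad \dim_{\mathbf Z}G\le\dim_{\mathbf Z}G^\omega\le 3 .$$
*There are also a $\mathbf Q$-linear subspace of $\ell^2$ and a separable metrizable topological field with these properties. Under the Continuum Hypothesis, $3$ can be replaced by $2$.*

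The value $2$ is the least possible, since $\dim_{\mathbf Z}\le1$ is equivalent to $\dim\le 1$. More generally, all the dimensions of any compactum are realized simultaneously by a group, with an error of at most one (Theorem 5.3).

A counterexample cannot be obtained by placing one of the known compact examples inside a group.

**Theorem B.** *Let $G$ be a metrizable group and let $F=\mathbf Q$ or $\mathbf Z/p$. If $\dim_F Z\le n$ for every compact $Z\subset G$, then $\dim Z\le n$ for every compact $Z\subset G$. In particular,*
$$\dim G=\dim_{\mathbf Z}G=\dim_FG$$
*for every $\sigma$-compact metrizable group.*

The main step toward Theorem A is an infinite-dimensional space all of whose powers have cohomological dimension at most $3$. For the covering dimension, spaces with $\dim X=\dim X^\omega=n$ were constructed by Anderson and Keisler [A-K]. Keesling made groups of this kind [Ke], and Kulesza made complete spaces [Ku]. These examples are finite-dimensional, so their two dimensions agree.

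From the classical theory we take the transfinite induction of [A-K] and the diagonal argument of Knaster and Mazurkiewicz (see [R-S-W]). The additional device is that every point carries continuous names for countably many other points. For $n$ distinct points we arrange that either one of them names all the others, or the $n$-tuple lies in a fixed zero-dimensional set.

The closest predecessors of Theorem B are theorems of Gleason and Palais [G-P] and of Banakh and Zdomskyy [B-Z]. They show that finite-dimensional groups which are locally path-connected, respectively locally continuum-connected, are Lie groups. We assume no local connectivity. Our proof combines the key lemma of [B-Z] with Gleason's construction of arcs [Gl], applied in a local quotient group.

These results concern the small scale only and give nothing new about the Novikov conjecture. They leave open the case of Polish groups, and also the value $2$ without the Continuum Hypothesis (CH).

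In §2 we list the facts of extension theory that we use.

In §3 we construct the space $X$.

In §4 we estimate the dimension of $X$ from below and the dimensions of its powers from above.

In §5 we prove Theorem A. We also treat Problem 10 of [Dr2], on compact $H$-spaces.

In §6 we prove Theorem B. This section does not depend on §§3–5.

In §7 we state the questions that remain.

## §2 Extension of maps

In §§2–5 spaces are metrizable unless the contrary is stated, and $K$ is a CW complex. We write $K\in AE(Y)$ if every map to $K$ from a closed subset of $Y$ extends over $Y$. Thus $\dim Y\le n$ means $S^n\in AE(Y)$, and $\dim_AY\le n$ means $K(A,n)\in AE(Y)$. The suspension of $K$ is denoted by $\Sigma K$.

CW complexes are neighborhood extensors for metrizable spaces, so the homotopy extension theorem applies to them. We use the following known results.

- **(E1)** If $K\in AE(Y)$ and $Y'\subset Y$, then $K\in AE(Y')$. If $Y$ is a countable union of closed sets $Y_i$ with $K\in AE(Y_i)$, then $K\in AE(Y)$. See [Dy1], [Dy2].
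- **(E2)** If $Y=Y'\cup N$ with $K\in AE(Y')$ and $\dim N\le0$, then $\Sigma K\in AE(Y)$. This is a case of Dydak's union theorem [Dy2].
- **(E3)** If $n\ge 1$ and $\Sigma K(A,n)\in AE(Y)$, then $\dim_AY\le n+1$ [Dy2].
- **(E4)** The property $K\in AE$ passes to limits of inverse sequences [R-S].
- **(E5)** If $Y'\subset Y$ is any subset, then every map $Y'\to K$ is homotopic to a map that extends over an open neighborhood of $Y'$ [W], [Dy1].

**Proposition 2.1.** *Let $D$ be a compactum and $B$ a Cantor set. If $K\in AE(D)$, then $K\in AE(B\times D)$.*

*Proof.* A map defined on a closed set $P\subset B\times D$ extends over $P\cup(\{b\}\times D)$. Hence it extends over $P\cup(B'\times D)$ for some clopen neighborhood $B'$ of $b$. Choose a finite clopen partition of $B$ refining these neighborhoods. ∎

## §3 A space whose points name one another

Fix a nonempty compactum $D\subset[0,1]^\omega$. Let $C\subset\mathbf R$ be the Cantor set, and put
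$$B=C\times C^\omega,\qquad E=B\times D .$$
We write a point of $E$ as $x=(c,a_1,a_2,\dots;e_1,e_2,\dots)$. The coordinates $c$ and $e_j$ are regarded as real functions on $E$.

Since $E$ is a compactum, there is a continuous surjection $\pi:C\to E$. Define continuous maps
$$\nu_k:E\to E,\qquad \nu_k(x)=\pi(a_k).$$

DEFINITION. A point $x$ *names* a point $y$ if $y=\nu_k(x)$ for some $k$. A closed set $L\subset E$ is *full* if it projects onto $B$.

The set of points named by $x$ depends only on the projection of $x$ to $B$. Every nonempty countable subset of $E$ occurs as such a set. We denote the cardinality of $\mathbf R$ by $\mathfrak c$.

**Lemma 3.1.** *Let $Y\subset E$ and $T\subset\mathbf R$ have cardinality less than $\mathfrak c$. Assume that the family consisting of $1$ and the numbers $c(y)$, $y\in Y$, is linearly independent over $\mathbf Q$. Then every full set $L$ contains a point $x$ such that*

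1. *$c(x)\notin T$;*
2. *if $S\subset Y$ is finite and $e_j(x)-\sum_{y\in S}c(y)\in\mathbf Q$ for some $j$, then $x$ names every point of $S$.*

*Proof.* Let $\Lambda$ be the set of numbers $q+\sum_{y\in S}c(y)$ with $q\in\mathbf Q$ and $S\subset Y$ finite. Then $|\Lambda|<\mathfrak c$. By independence, every $\lambda\in\Lambda$ determines its set $S=S(\lambda)$.

We refine the topology of $B$ by making the coordinates $a_k$ discrete. The coordinate $c$ keeps its topology. Call the resulting completely metrizable space $B^*$. For finite $S\subset E$, the points of $B^*$ which name all points of $S$ form an open set. This set is dense, because a basic open set restricts only finitely many $a_k$.

The set $L$ is closed in $B^*\times D$. Since $D$ is compact, Zorn's lemma gives a minimal closed subset $M\subset L$, in this topology, which projects onto $B^*$. The space $M$ is completely metrizable, and the projection $p:M\to B^*$ is closed. By minimality, every nonempty open subset of $M$ contains $p^{-1}(O)$ for some nonempty open $O\subset B^*$. This has two consequences:

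- (i) The function $c$ is not constant on any nonempty open subset of $M$.
- (ii) For every $\lambda\in\Lambda$, the points naming all of $S(\lambda)$ form a dense open subset of $M$.

Fix a complete metric on $M$. We construct nonempty open sets $V_s\subset M$, indexed by the nonempty binary words, with $\overline{V_{s0}}\cup\overline{V_{s1}}\subset V_s$ and $\operatorname{diam}V_s\le2^{-|s|}$. For distinct words $s,t$ of length $k$ and for all $j\le k$ we require:

- (a) $c(V_s)\cap c(V_t)=\emptyset$.
- (b) Either $e_j(V_s)\cap e_j(V_t)\cap\Lambda=\emptyset$, or $e_j$ has a constant value $\lambda\in\Lambda$ on $V_s\cup V_t$ and every point of $V_s\cup V_t$ names all of $S(\lambda)$.

Each requirement persists when the sets are replaced by smaller nonempty open sets. There are finitely many requirements on each level, so we can satisfy them one at a time.

For (a), use (i) to choose points of $V_s$ and $V_t$ with different values of $c$, and shrink the sets around them. For (b), do the same with $e_j$ if it is not constant on $V_s\cup V_t$. If it is a constant outside $\Lambda$, there is nothing to do. If it is a constant $\lambda\in\Lambda$, shrink both sets by means of (ii).

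Every $\sigma\in\{0,1\}^\omega$ now determines a point $x_\sigma\in\bigcap_kV_{\sigma|k}$. By (a) the numbers $c(x_\sigma)$ are distinct. Hence fewer than $\mathfrak c$ of these points violate (1).

If $x_\sigma$ violates (2), there is a pair $(j,\lambda)$ with $e_j(x_\sigma)=\lambda\in\Lambda$ such that $x_\sigma$ does not name all of $S(\lambda)$. Two different sequences $\sigma$ cannot share such a pair: apply (b) on a level $k\ge j$ where they have separated. Hence fewer than $\mathfrak c$ of the points violate (2). Any remaining point is as required. ∎

**Theorem 3.2.** *There is a set $X\subset E$ with the following properties.*

1. *$X$ meets every full set.*
2. *Let $x,y_1,\dots,y_m$ be distinct points of $X$, with $m\ge1$. If*
$$e_j(x)-c(y_1)-\dots-c(y_m)\in\mathbf Q$$
*for some $j$, then $x$ names each $y_i$.*

*Under CH there is a set $X$ with property (1) and the following property.*

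3. *Every nonempty finite subset of $X$ has a point which names all its other points.*

*Proof.* List the full sets as $L_\alpha$, $\alpha<\mathfrak c$. Suppose that $x_\beta$ has been chosen for $\beta<\alpha$. Let $T_\alpha$ be the $\mathbf Q$-linear span of $1$ and of all numbers $c(x_\beta)$ and $e_j(x_\beta)$ with $\beta<\alpha$. Choose $x_\alpha\in L_\alpha$ by Lemma 3.1, with $Y=\{x_\beta:\beta<\alpha\}$ and $T=T_\alpha$. Since $c(x_\alpha)\notin T_\alpha$, the independence hypothesis of the lemma is maintained.

The set $X=\{x_\alpha:\alpha<\mathfrak c\}$ satisfies (1). Consider a relation as in (2), with $x=x_\alpha$. Let $\beta$ be the largest index of the points $y_i$. If $\beta>\alpha$, the relation gives $c(x_\beta)\in T_\beta$, a contradiction. So all the $y_i$ precede $x$, and Lemma 3.1(2) applies.

Under CH only countably many points precede $x_\alpha$. Since $L_\alpha$ is full, we can choose $x_\alpha\in L_\alpha$ which names all of them and has a new value of $c$. This gives (1) and (3). ∎

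From now on $X$ has the topology induced from the compactum $E$.

## §4 Dimension of powers

**Proposition 4.1.** *If $X$ meets every full set and $K\in AE(X)$, then $K\in AE(D)$.*

*Proof.* Let $f:P\to K$ be a map of a closed subset of $D$. Extend it over a closed neighborhood $P'$ of $P$. Let $f':B\times P'\to K$ be the composition of this extension with the projection.

The restriction of $f'$ to $X\cap(B\times P')$ extends over $X$. Together with $f'|_{B\times P}$, this defines a map $g$ on $Y=X\cup(B\times P)$. It is continuous on the sets $Y\cap(B\times\operatorname{Int}P')$ and $Y\setminus(B\times P)$, which form an open cover of $Y$.

By (E5) there are an open set $W\supset Y$ in $E$ and a map $h:W\to K$ with $h|_Y$ homotopic to $g$. The closed set $E\setminus W$ misses $X$, so it is not full. Therefore $\{b\}\times D\subset W$ for some $b\in B$. The restriction of $h$ to this copy of $D$ extends a map homotopic to $f$. By the homotopy extension theorem, $f$ extends over $D$. ∎

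**Theorem 4.2.** *Let $K\in AE(D)$. If $X$ has property (2) of Theorem 3.2, then $\Sigma K\in AE(X^n)$ for all $n$. If $X$ has property (3), then $K\in AE(X^n)$ for all $n$.*

*Proof.* By Proposition 2.1 and (E1), $K$ is an absolute extensor for every subspace of $E$. By (E2) with $N=\emptyset$, so is $\Sigma K$. This settles the case $n=1$.

Let $X^{(n)}\subset X^n$ be the set of $n$-tuples of distinct points. For $n\ge2$, let $H\subset X^{(n)}$ be the set of tuples in which one point names all the others. It is the union of the countably many closed subsets
$$H_{i,\kappa}=\{(x_1,\dots,x_n)\in X^{(n)}:\ x_l=\nu_{\kappa(l)}(x_i)\ \text{ for all } l\ne i\},$$
where $\kappa$ assigns a positive integer to each $l\ne i$. Since the $\nu_k$ are continuous, the $i$-th projection embeds $H_{i,\kappa}$ in $E$. Hence $K\in AE(H)$ by (E1).

If $X$ has property (3), then $H=X^{(n)}$.

Suppose that $X$ has property (2), and put $N=X^{(n)}\setminus H$. Write $b(x)$ for the projection of $x$ to $B$. Consider the map
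$$\Phi:E^n\to B^n\times(\mathbf R^\omega)^n,\qquad 
\Phi(x_1,\dots,x_n)=\Big(\big(b(x_i)\big)_i,\ \Big(e_j(x_i)-\sum_{l\ne i}c(x_l)\Big)_{i,j}\Big).$$
It is injective, because $c(x_l)$ is a coordinate of $b(x_l)$. So it is an embedding.

If a tuple of $X^{(n)}$ has a rational $(i,j)$-coordinate under $\Phi$, then $x_i$ names all its other points, by (2). Thus
$$\Phi(N)\subset B^n\times\big((\mathbf R\setminus\mathbf Q)^\omega\big)^n ,$$
and $\dim N\le0$. By (E2), $\Sigma K\in AE(X^{(n)})$.

Finally, divide $X^n$ according to which coordinates coincide. This gives finitely many locally closed, and hence $F_\sigma$, subsets. Each is homeomorphic to some $X^{(m)}$. Both assertions now follow from (E1). ∎

## §5 Groups and fields

Let $\mathcal M$ be the field of meromorphic functions on $\mathbf C$, with the topology of convergence in measure on the unit disc. It is separable and metrizable, and its ring operations are continuous. Inversion is continuous because a nonzero meromorphic function is nonzero almost everywhere. So $\mathcal M$ is a topological field.

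We treat three cases together: the group $\mathbf T^\omega$, the $\mathbf Q$-vector space $\ell^2$, and the field $\mathcal M$. A subset is called *independent* if it is, respectively, linearly independent over $\mathbf Z$, linearly independent over $\mathbf Q$, or algebraically independent over $\mathbf Q$.

**Lemma 5.1.** *Every compactum $E$ embeds as an independent subset in each of $\mathbf T^\omega$, $\ell^2$ and $\mathcal M$.*

*Proof.* Let $f_1,f_2,\dots$ be dense in the unit ball of $C(E,\mathbf R)$. Consider the continuous maps
$$x\mapsto\big(e^{if_k(x)}\big)_k,\qquad x\mapsto\big(2^{-k}f_k(x)\big)_k,\qquad x\mapsto\exp\Big(\sum_{k\ge1}f_k(x)\frac{z^k}{k!}\Big).$$
Let $x_1,\dots,x_n$ be distinct points, and let $t_1,\dots,t_n$ be real numbers, not all zero. The numbers $\sum_lt_lf_k(x_l)$, $k\ge1$, are dense in an interval about $0$. So they are not all in $2\pi\mathbf Z$. This proves independence in the first two cases.

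In the third case it shows that different monomials in the images of the $x_l$ are exponentials of different entire functions vanishing at $0$. By E. Borel's theorem, exponentials of entire functions with pairwise nonconstant differences are linearly independent over $\mathbf C$. This proves algebraic independence.

In particular the three maps are injective, and hence they are embeddings. ∎

**Lemma 5.2.** *Let $E$ be an independent compactum and let $X\subset E$. Let $G$ be the subgroup, $\mathbf Q$-subspace or subfield generated by $X$. Then $G$ is a countable union of closed subsets, each of which embeds in a finite power of $X$.*

*Proof.* Every element generated by $E$ has the form $R(x_1,\dots,x_n)$ with $n\ge0$ and distinct $x_l\in E$. Here $R$ is an integral linear form, a rational linear form, or a rational function over $\mathbf Q$, and $R$ depends on each of its variables. By independence the set $\{x_1,\dots,x_n\}$ is determined by the element. The element belongs to $G$ if and only if this set lies in $X$.

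Let $E_1,\dots,E_n$ be pairwise disjoint closures of members of a fixed countable base of $E$. Then $R$ is continuous and injective on the compactum $E_1\times\dots\times E_n$. So it embeds this product as a closed set. This set meets $G$ exactly in the image of $\prod_l(E_l\cap X)$. There are countably many choices of $R$ and of the $E_l$, and these images cover $G$. ∎

**Theorem 5.3.** *Let $D$ be a compactum of positive dimension. There is a subgroup $G\subset\mathbf T^\omega$ such that*
$$\dim D\le\dim G\le\dim G^\omega\le\dim D+1,$$
*and, for every abelian group $A\neq0$,*
$$\dim_AD\le\dim_AG\le\dim_AG^\omega\le\dim_AD+1 .$$
*The same holds for a $\mathbf Q$-subspace of $\ell^2$ and for a subfield of $\mathcal M$. Under CH the summands $+1$ can be omitted.*

*Proof.* Take $X\subset E$ from Theorem 3.2, embed $E$ by Lemma 5.1, and let $G$ be generated by $X$. The lower bounds follow from (E1) and Proposition 4.1.

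Let $K\in AE(D)$. By Lemma 5.2 each $G^m$ is a countable union of closed sets which embed in finite powers of $X$. Theorem 4.2 and (E1) give $\Sigma K\in AE(G^m)$. Then (E4) gives $\Sigma K\in AE(G^\omega)$. Taking $K=S^n$ and $K=K(A,n)$, and using (E3), we obtain the upper bounds.

Under CH we take $X$ with properties (1) and (3). The same argument then gives $K\in AE(G^\omega)$. ∎

*Proof of Theorem A.* Apply Theorem 5.3 to a compactum $D$ with $\dim D=\infty$ and $\dim_{\mathbf Z}D=2$ [D-W]. ∎

REMARK. These groups contain no nondegenerate continuum, since the $n$-th power of such a continuum has cohomological dimension at least $n$. So all their compact subsets are zero-dimensional.

EXAMPLE. Problem 10 of [Dr2] asks whether $\dim=\dim_{\mathbf Z}$ for compact $H$-spaces. If no cancellation law is required, there is an elementary counterexample. Let $D$ be the Dydak–Walsh compactum, and let $M$ be the cone over $D\sqcup\{*\}$. Write its points as $[d,s]$, with the vertex at $s=0$. Put
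$$[*,t]\cdot[d,s]=[d,s]\cdot[*,t]=[d,st]\quad\text{for } d\in D\sqcup\{*\},$$
and let $[d,s]\cdot[d',s']$ be the vertex for $d,d'\in D$. Then $M$ is a compact connected commutative monoid with unit $[*,1]$. It has $\dim M=\infty$ and $\dim_{\mathbf Z}M\le3$.

## §6 Compacta in groups

Throughout this section $G$ is a metrizable group whose compact subsets have $\dim_F\le n$. Cohomology is Čech cohomology with coefficients in $F$. For a compactum $Z$, the number $\dim_FZ$ is the largest $m$ such that $H^m_c(W)\ne0$ for some open $W\subset Z$ [Dr3].

The next lemma is essentially the key lemma of [B-Z]. We give the proof because we need it for two classes of continua.

**Lemma 6.1.** *Let $\mathcal C$ be the class of all continua in $G$, or the class of all Peano continua in $G$. There are $Z\in\mathcal C$ containing $1$ and a neighborhood $U$ of $1$ such that every $L\in\mathcal C$ with $1\in L\subset U$ lies in $Z$.*

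*Proof.* Choose $Z\in\mathcal C$ with the largest possible $m=\dim_FZ$. Choose a closed set $A\subset Z$ and a nonzero linear functional $\zeta$ on $H^m(Z,A)=H^m_c(Z\setminus A)$.

Define the *support* $S$ of $\zeta$ to be the set of $x\in Z\setminus A$ such that $\zeta$ is nonzero on the image of $H_c^m(W)$ for every open neighborhood $W\subset Z\setminus A$ of $x$. All groups $H^{m+1}_c(W)$ vanish. So the Mayer–Vietoris sequence shows that, for any open cover $\{W_i\}$ of $Z\setminus A$, the images of the groups $H^m_c(W_i)$ generate $H^m_c(Z\setminus A)$. Hence $S\ne\emptyset$. After a translation we may assume that $1\in S$. Choose $U$ with $U^{-1}U\cap A=\emptyset$.

Let $L\in\mathcal C$ and $1\in L\subset U$. The set $LZ$ is a continuous image of $L\times Z$, so it belongs to $\mathcal C$. Therefore $\dim_FLZ\le m$.

For $g\in L$, let $\lambda_g:(Z,A)\to(LZ,LA)$ be the left translation. For open $W\subset LZ\setminus LA$ the restriction
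$$H_c^m(W)\to H^m_c(W\cap gZ)$$
is onto, because $H^{m+1}_c(W\setminus gZ)=0$. It follows that the functional $\zeta\circ\lambda_g^*$ on $H^m(LZ,LA)$ has support $gS\setminus LA$.

Since $L$ is connected, the Künneth formula for $L\times(Z,A)$ shows that $\lambda_g^*$ does not depend on $g$. Thus
$$gS\setminus LA=S\setminus LA\qquad\text{for all } g\in L .$$
We have $g\in gS$, and $g\notin LA$ by the choice of $U$. Hence $g\in S\subset Z$. ∎

DEFINITION. A first countable Hausdorff local group has *property* $(*)$ if all continua through $1$ in some neighborhood of $1$ lie in one compact metrizable set.

By Lemma 6.1, $G$ has property $(*)$. The proof of the following lemma adapts Gleason's argument for locally compact groups [Gl].

**Lemma 6.2.** *Let $Q$ be a local group with property $(*)$. Assume that every neighborhood of $1$ contains a nondegenerate continuum through $1$. Then there is a nonconstant path in $Q$ starting at $1$.*

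*Proof.* Let $Z$ be the compact set from $(*)$. Take a closed symmetric neighborhood $W$ of $1$ such that all continua through $1$ in $W$ lie in $Z$. We also require that products of three elements of $W$ be defined and associative.

A nontrivial compact connected group has a nontrivial one-parameter subgroup. So we may assume that $W$ contains no such group.

Choose nondegenerate symmetric continua $L_i\subset W$ containing $1$ and converging to $1$. Define $L_i^{k+1}=L_i^kL_i$ as long as $L_i^k\subset W$. In this range products do not depend on the placement of brackets, and the sets $L_i^k$ are symmetric continua.

If all powers of some $L_i$ stayed in $W$, the closure of their union would be a nontrivial compact connected subgroup in $Z\cap W$. So there is a largest $k_i$ with $L_i^{k_i}\subset W$. By continuity of multiplication, $k_i\to\infty$. Choose
$$g_i=l_{i,1}\cdots l_{i,k_i},\qquad l_{i,r}\in L_i,$$
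with $g_iL_i\not\subset W$.

We take limits along a fixed free ultrafilter, in $Z$ and in its hyperspace. Put
$$\gamma(t)=\lim_i\ l_{i,1}\cdots l_{i,\lfloor tk_i\rfloor}\quad(0\le t\le1),\qquad
J_r=\lim_i\ L_i^{\lfloor k_i/2^r\rfloor}\quad(r\ge0).$$
Then $\gamma(0)=1$. Also $\gamma(1)\ne1$, since $L_i\to1$ and $g_iL_i\not\subset W$.

The $J_r$ form a decreasing sequence of symmetric continua in $W$, with $J_{r+1}J_{r+1}\subset J_r$. Their intersection is a compact connected subgroup, and hence it is $\{1\}$. So the $J_r$ converge to $1$. For $|s-t|<2^{-r}$ we have $\gamma(s)^{-1}\gamma(t)\in J_r$. Therefore $\gamma$ is continuous. ∎

Let $P$ be the Peano continuum provided by Lemma 6.1.

**Proposition 6.3.** *The set $P$ is a normal local subgroup of $G$. Some compact neighborhood of $1$ in $P$ has covering dimension at most $n$.*

*Proof.* Since $P$ is locally path-connected, its points near $1$ are joined to $1$ by small paths. Conversely, every sufficiently small path in $G$ starting at $1$ lies in $P$. Hence, if $x,y\in P$ and $g\in G$ are close enough to $1$, then $xy^{-1}$ and $gxg^{-1}$ belong to $P$. This is the first assertion.

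It follows that a small neighborhood of $1$ in $P$ generates a subgroup $H$, which has a locally compact group topology with the same small neighborhoods of $1$ as $P$. The inclusion $H\to G$ is continuous. So $H$ contains no $(n+1)$-dimensional cube. By the structure theory of locally compact groups [M-Z], $H$ is locally the product of a cell of dimension at most $n$ and a compact zero-dimensional set. ∎

We form the local quotient group $Q=G/P$ as in [Po]. On a small open neighborhood $V$ of $1$, the relation $x^{-1}y\in P$ is a closed equivalence relation, and $Q$ is the quotient space. The projection $p:V\to Q$ is open. The space $Q$ is first countable and Hausdorff, and $p$ is a homomorphism near $1$.

**Lemma 6.4.** *For every neighborhood $W\subset V$ of $1$ there is a closed neighborhood $W_1\subset W$ of $1$ with the following property. If $L\subset p(W_1)$ is a continuum, then $M=p^{-1}(L)\cap W_1$ is compact, and $M$ lies in a continuum $\tilde L\subset W$ with $p(\tilde L)=L$.*

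*Proof.* Choose a continuum $P_1\subset P\cap\operatorname{Int}W$ which is a neighborhood of $1$ in $P$. Then choose $W_1$, closed in $G$, so small that
$$W_1P_1\subset W,\qquad W_1^{-1}W_1\cap P\subset P_1 .$$

Let $x_i$ be a sequence in $M$. After passing to a subsequence, $p(x_i)\to p(x)$ for some $x\in M$. Since $p$ is open, there are $y_i\to x$ with $p(y_i)=p(x_i)$. The elements $y_i^{-1}x_i$ lie in the compact set $P$. So a subsequence of the $x_i$ converges, and its limit lies in $M$. Thus $M$ is compact.

Put $\tilde L=MP_1$. It is a compact subset of $W$, and $p(\tilde L)=L$. If $x,x'\in M$ have the same image, then $x'\in xP_1$. So each fiber of $\tilde L\to L$ is a union of continua $xP_1$ with a common point. The fibers and the base are connected, and hence so is $\tilde L$. ∎

**Lemma 6.5.** *The local group $Q$ has property $(*)$, and every path in $Q$ starting at $1$ is constant.*

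*Proof.* Let $Z$ and $U$ be given by Lemma 6.1 for the class of all continua. Apply Lemma 6.4 to a closed neighborhood $W\subset U\cap V$. A continuum through $1$ in $p(W_1)$ lifts to a continuum through $1$ in $W$. So it lies in the compact metrizable set $p(Z\cap W)$. This is $(*)$.

Suppose that there is a nonconstant path starting at $1$. Then there is an arc $L\subset p(W_1)$ with endpoint $1$. The space
$$N=p^{-1}(L)\cap\operatorname{Int}W_1$$
is locally compact by Lemma 6.4. We claim that it is locally connected.

Let $x\in N$, and let $W'$ be a small neighborhood of $1$ with $xW'\subset\operatorname{Int}W_1$. Let $W_1'$ correspond to $W'$ in Lemma 6.4. Choose a subarc $L'\subset L$ which is a neighborhood of $p(x)$ in $L$ and satisfies $p(x)^{-1}L'\subset p(W'_1)$. Lift $p(x)^{-1}L'$ by Lemma 6.4, and translate the lift by $x$. We obtain a continuum in $N\cap xW'$ which contains $p^{-1}(L')\cap xW_1'$. The latter set is a neighborhood of $x$ in $N$. So every point of $N$ has arbitrarily small connected neighborhoods, and the claim follows.

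A locally compact, locally connected metrizable space is locally path-connected. Small paths starting at $1$ lie in $P$. Hence some neighborhood of $1$ in $N$ lies in $P$, and $p$ maps it to a point. But $p$ is open, so it maps this neighborhood onto a neighborhood of $1$ in the arc $L$. This is a contradiction. ∎

*Proof of Theorem B.* By Lemmas 6.2 and 6.5, some neighborhood of $1$ in $Q$ contains no nondegenerate continuum through $1$. Hence all sufficiently small continua through $1$ in $G$ lie in $P$. By Proposition 6.3 there is a neighborhood $O$ of $1$ in $G$ such that every continuum through $1$ in $O$ has covering dimension at most $n$.

Let $Z\subset G$ be compact. Write it as a finite union of compact sets $Z_i$ with $Z_i^{-1}Z_i\subset O$. Every component of $Z_i$ is a translate of a continuum through $1$ in $O$, so it has dimension at most $n$. The space of components of $Z_i$ is zero-dimensional. The Hurewicz mapping theorem gives $\dim Z_i\le n$, and the sum theorem gives $\dim Z\le n$.

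Now let $G$ be any $\sigma$-compact metrizable group. By the countable sum theorem and the first part,
$$\dim G=\sup_Z\dim Z=\sup_Z\dim_FZ,$$
where $Z$ runs over the compact subsets. For compacta $\dim_FZ\le\dim_{\mathbf Z}Z$. So the last supremum is at most $\dim_FG$ and at most $\dim_{\mathbf Z}G$. Both of these numbers are at most $\dim G$. ∎

## §7 Open problems

The groups of Theorem A are obtained by transfinite induction, and the construction gives no control of their completions.

**Problem 1.** Does $\dim G=\dim_{\mathbf Z}G$ hold for Polish groups?

By Theorem B, all compact subsets of a counterexample would be finite-dimensional.

**Problem 2.** Is there, without CH, an infinite-dimensional separable metrizable group with $\dim_{\mathbf Z}G=2$?

The example in §5 suggests that the question about compact $H$-spaces should be asked with a cancellation law.

**Problem 3.** Let $M$ be a compact metrizable $H$-space all of whose left and right translations are homeomorphisms. Does $\dim M=\dim_{\mathbf Z}M$ hold?
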